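\documentclass[pra,twocolumn,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\Var}{\mathop{\rm Var}}
\def\lmax{\lambda_{\rm max}}
\def\lmin{\lambda_{\rm min}}
\def\lbar{\bar\lambda}
\def\cO{{\cal O}}

\begin{document}

\title{Exact limits on nonlinear quantum metrology with product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best precision with which a product state of $n$ constituents can
estimate the coupling constant of a $k$-body Hamiltonian
$(\sum_jh_j)^k$ is known to leading order in $n$ at fixed $k$.  We
determine it exactly.  For qubits coupled through $J_z^k$, we prove
that identical constituents are optimal for every $n$ and every $k$,
as conjectured by Imai, Smerzi, and Pezz\`e, who treated $k=2$.  The
bound becomes the maximum of an explicit polynomial in one variable,
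and separable measurements attain it.  For constituents of any
dimension, we prove that identical superpositions of the two extreme
eigenstates of $h$ are exactly optimal when $n\ge32k$, and for all $k$
when the spectrum of $\sum_jh_j$ is centered at least half a
single-body width away from zero.  For any smaller nonzero offset
these states fail to be optimal at large even $k$.  We also find the
exact bound for probes of entanglement depth $m$ when $n\ge32km$, and
a closed form for the product-state bound when $k$ grows in proportion
to $n$.
\end{abstract}

\maketitle

\section{Introduction}

A quantum probe measures a parameter by evolving in a way that depends
on it.  We consider a probe of $n$ constituents with Hamiltonian
$H_\gamma=\gamma H$, where the coupling constant $\gamma$ is unknown
and $\hbar=1$.  If $\nu$ probes each evolve for a time $t$, the
uncertainty of an estimate of $\gamma$ obeys the quantum Cram\'er-Rao
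bound (QCRB)~\cite{helstrom,braunstein},
\begin{equation}
\label{eq:qcrb}
\delta\gamma\ge\frac{1}{t\sqrt{\nu F_Q}}\;.
\end{equation}
The quantum Fisher information $F_Q$ equals $4(\Delta H)^2$ for a pure
probe and is convex in the state.  To find the best precision available
from a set of pure states and their mixtures, one must therefore
maximize the variance of $H$ over that set.

Nonlinear couplings change how this variance depends on
$n$~\cite{luis,boixo07,choi,napolitano}.  The basic example is
\begin{equation}
\label{eq:H}
H=\bigg(\sum_{j=1}^nh_j\bigg)^k\;,
\end{equation}
where $h_j$ is a copy of a single-body operator $h$.  We denote the
extreme eigenvalues of $h$ by $\lmax>\lmin$, their mean by $\lbar$,
and their difference by $\|h\|$.  Entangled probes can give
$\delta\gamma\propto n^{-k}$~\cite{boixo07}.  Boixo \textit{et
al.}~\cite{boixo08} showed that the optimal scaling for product states
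is $n^{-k+1/2}$.  They expanded the variance for $n\gg k$ and found that
its leading term is maximized by states of the form
\begin{equation}
\label{eq:state}
\Big(\sqrt p\,\ket{\lmax}+\sqrt{1-p}\,\ket{\lmin}\Big)^{\otimes n}\;.
\end{equation}
When $\lbar=0$ the maximum of the leading term is
\begin{equation}
\label{eq:leading}
(\Delta H)^2\approx k(1-1/k)^{k-1}n^{2k-1}(\|h\|/2)^{2k}\;.
\end{equation}

An expansion of this kind gives neither a bound nor an optimal state at
any particular $n$.  That matters when the Fisher information is used to
certify entanglement~\cite{pezze09,cieslinski}, since the measured value
must be compared with the true maximum over separable states.  The
difficulty is that for $k\ge2$ the variance is not a sum over
constituents, and symmetry of $H$ does not force symmetry of the
optimum.  For qubits with $H=J_z^2$, Pezz\`e \textit{et
al.}~\cite{pezze16} obtained the maximum on the supposition that the
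constituents are identical, and Imai, Smerzi, and Pezz\`e~\cite{imai}
confirmed it analytically.  For $J_z^k$ with $k\ge3$, the latter authors
conjectured that identical constituents remain optimal, on numerical
evidence for $n\le8$ and $k\le5$.  They also posed the extension to
higher dimensions as an open problem.  The exact bounds for limited
entanglement depth due to Hyllus \textit{et al.}~\cite{hyllus} and
T\'oth~\cite{toth} concern $k=1$.

In this paper we prove the conjecture and extend it to higher
dimensions and to entangled blocks.  To state the result, we introduce
the dimensionless offset
\begin{equation}
D=2n|\lbar|/\|h\|
\end{equation}
and the quantity
\begin{align}
V_{n,k}(D)&=\max_{-1\le\mu\le1}\big(M_{2k}-M_k^2\big)\;,\label{eq:V}\\
M_l&=\frac{d^l}{ds^l}\Big[e^{Ds}(\cosh s+\mu\sinh s)^n\Big]_{s=0}\;.
\nonumber
\end{align}
Up to a scale factor, this is the largest variance among the
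states~\eqref{eq:state}.  We show that
\begin{equation}
\label{eq:main}
\max_{\text{product states}}(\Delta H)^2=(\|h\|/2)^{2k}\,V_{n,k}(D)
\end{equation}
holds, with no correction terms, in each of three cases.
\begin{enumerate}
\item The constituents are qubits, and either $k$ is odd or $D=0$.
This covers $J_z^k$ for all $n$ and $k$.
\item $D\ge1$, with any dimension, any $n$, and any $k$.  This covers
every semidefinite $h$.
\item $n\ge32k$, with any $h$.
\end{enumerate}
Some restriction is needed.  If $0<D<1$ and $n\ge2$, then
Eq.~\eqref{eq:main} is false for all sufficiently large even $k$.

In Sec.~\ref{sec:sums} we recast the problem in terms of independent
random variables and state two moment inequalities.
Section~\ref{sec:qubits} treats qubits, including the exceptional range
of $D$, and Sec.~\ref{sec:qudits} proves Case~2.  In
Sec.~\ref{sec:depth} we find the exact bound for probes made of entangled
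blocks of at most $m$ constituents, for $n\ge32km$; Case~3 is the
instance $m=1$.  Section~\ref{sec:explicit} discusses measurements and
evaluates the bound for $J_z^k$.  Section~\ref{sec:concl} summarizes the
results and says what remains open.

\section{Product states and sums of independent variables}
\label{sec:sums}

Changing the sign of $h$ changes at most the sign of $H$, and rescaling
$h$ rescales $H$.  Through Sec.~\ref{sec:depth} we therefore take
$\lbar\ge0$ and $\|h\|=2$.  The spectrum of $h$ then lies in the
interval $I=[\lbar-1,\lbar+1]$ and contains both its ends, and
$D=n\lbar$.  We also take $k\ge2$, the linear case being elementary.

Measuring the commuting operators $h_j$ in a product state yields
independent random variables $x_j\in I$, and
\begin{equation}
(\Delta H)^2=\Var(S^k)\;,\qquad S=\sum_jx_j\;.
\end{equation}
For qubits the $x_j$ take only the two end values.  In higher dimension
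we allow all probability distributions on $I$.  This relaxation will
cost nothing, because the optimal distributions we find are
concentrated on the ends of $I$.

\subsection{Two-valued constituents}
\label{sec:two}

Fix the distributions of all the variables but $x_j$.  The conditional
means of $S^k$ and $S^{2k}$, given $x_j=x$, trace out a compact plane
curve as $x$ runs over $I$.  The point $(\avg{S^k},\avg{S^{2k}})$ ranges
over the convex hull of this curve.  At fixed $\avg{S^k}$, the variance
is largest on the boundary of the hull, and a boundary point is an
average of at most two points of the curve.  Thus each $x_j$ in turn can
be made two-valued without lowering the variance:
\begin{equation}
\label{eq:twovalued}
x_j=d_j+w_j\epsilon_j\;,\quad 0\le w_j\le1\;.
\end{equation}
Here the $\epsilon_j=\pm1$ are independent signs with means $\mu_j$.  The
parameters range over a compact set, so the maximum is attained.

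Let $d=\sum_jd_j$.  Using $\epsilon_j^2=1$, we can write $S^k$ as a
multilinear polynomial in the $\epsilon_j$.  Its coefficients are
polynomials in $d$ and the $w_j$ with nonnegative coefficients.  We then
substitute $\epsilon_j=\mu_j+(\epsilon_j-\mu_j)$.  The products
$\prod_{j\in A}(\epsilon_j-\mu_j)$ for different sets $A$ are
orthogonal, which gives
\begin{equation}
\label{eq:expansion}
\Var(S^k)=\sum_{A\ne\emptyset}b_A^2\prod_{j\in A}(1-\mu_j^2)\;,
\end{equation}
where $b_A$ is a polynomial in $d$, the $w_j$, and the $\mu_j$, again
with nonnegative coefficients.

It follows that the variance does not decrease if each $\mu_j$ is
replaced by $|\mu_j|$, or if $d$ is replaced by any number at least as
large as $|d|$.  Since $d_j\pm w_j\in I$ and $\lbar\ge0$, we have
$|d_j|\le\lbar+1-w_j$.  Hence there is an optimum with
\begin{equation}
\label{eq:canonical}
\mu_j\ge0\;,\qquad d_j=\lbar+1-w_j\ge\lbar\;.
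\end{equation}
For qubits, $w_j=1$ and $d_j=\lbar$ from the start, and the argument
shows that we can take $\mu_j\ge0$.

\subsection{Moment inequalities}

The moment generating function of a sum of
variables~\eqref{eq:twovalued} satisfying Eq.~\eqref{eq:canonical} is a
special case of
\begin{equation}
\label{eq:class}
e^{ds}\prod_j(\alpha_j\cosh w_js+\beta_j\sinh w_js)
=\sum_{l\ge0}a_ls^l\;,
\end{equation}
where $d$, $w_j$, $\alpha_j$, and $\beta_j$ are all nonnegative.  These
functions have no zeros in the open right half-plane, unless they vanish
identically.  In App.~\ref{app:hurwitz} we deduce two consequences from
classical theorems on stable polynomials.

First, for even $k$,
\begin{equation}
\label{eq:hurwitz}
a_i\,a_{j+k}\le a_{i+k}\,a_j\;,\qquad0\le i\le j\;.
\end{equation}
Second, if Eq.~\eqref{eq:class} generates the moments $M_l=l!\,a_l$ of a
variable that is not identically zero, then
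\begin{equation}
\label{eq:newton}
\frac{M_{l+2}}{(l+1)M_l}\quad\text{is nonincreasing along even }l\;.
\end{equation}
Comparing even moments through the zeros of the generating function, as
in Eq.~\eqref{eq:newton}, is a known method in the study of
Khinchin-type inequalities~\cite{newman,nayar,havrilla}.

\section{Attainable precision with product states of qubits}
\label{sec:qubits}

For qubits, $S=D+\sum_j\epsilon_j$.  Hoeffding~\cite{hoeffding56} showed
that equalizing the $\mu_j$ at fixed $\avg S$ raises the mean of every
convex function of $S$.  This does not settle our problem, because
$\avg{S^k}$ can rise along with $\avg{S^{2k}}$.  We instead compare the
given state with identical constituents whose common mean $\mu$ is
chosen to reproduce $\avg{S^k}$, and we show that $\avg{S^{2k}}$ does
not decrease.  Such a $\mu$ exists by continuity.  Indeed, $\avg{S^k}$
is nondecreasing in each $\mu_j$ on $[0,1]^n$, so it lies between its
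values for $\mu=0$ and $\mu=1$.

\subsection{Odd $k$}

Let $\pi_i$ be the probability that exactly $i$ of the signs are
positive, let $\tilde\pi_i$ be the corresponding binomial probability
for the identical constituents, and put $f_i=(D+2i-n)^k$.  For odd $k$
the $f_i$ increase with $i$.  If $\mu=1$, then $\avg{S^k}$ has its
largest possible value and the variance is zero, so we can assume that
all $\tilde\pi_i>0$.

The polynomial
$\sum_i\pi_iz^i=\prod_j[(1-\mu_j)+(1+\mu_j)z]/2$ has only real zeros.  By
Newton's inequalities~\cite{hlp}, the sequence $\pi_i/\binom ni$ is
log-concave on its support, which is an interval.  The same is then true
of $\pi_i/\tilde\pi_i$.  Unless the two distributions coincide, the
indices for which $\pi_i>\tilde\pi_i$ thus form an interval
$i_1\le i\le i_2$.

The product $(f_i-f_{i_1})(f_i-f_{i_2})$ is nonpositive on this interval
and nonnegative outside it.  The two distributions have the same
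normalization and the same mean of $f$, so
\begin{align}
&\sum_i(\tilde\pi_i-\pi_i)f_i^2\nonumber\\
&\quad=\sum_i(\tilde\pi_i-\pi_i)(f_i-f_{i_1})(f_i-f_{i_2})\ge0\;.
\end{align}
This proves Eq.~\eqref{eq:main} for qubits with odd $k$ and any $D$.
The last step is the familiar crossing criterion for comparing
distributions~\cite{karlin,whitt}.  The argument applies unchanged to
any monotone function of $J_z$.

\subsection{Even $k$}

For even $k$ the $f_i$ need not be monotone.  We look for a sign change
in a different index, the number of constituents appearing in a
correlation.  Throughout this subsection, either $D=0$ or $D\ge1$.

Let $e_r$ be the $r$th elementary symmetric polynomial in
$\mu_1,\ldots,\mu_n$.  Multiplying out the generating function gives
\begin{align}
\avg{e^{sS}}&=\sum_{r=0}^ne_rN_r(s)\;,\nonumber\\
N_r(s)&=e^{Ds}\cosh^{n-r}\!s\,\sinh^r\!s\;.
\end{align}
Thus
\begin{equation}
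\avg{S^l}=\sum_rK_l(r)\,e_r\;,\qquad K_l(r)=N_r^{(l)}(0)\ge0\;.
\end{equation}
The term $r=0$ does not depend on the state.  When $D=0$, odd values of
$r$ contribute to neither $\avg{S^k}$ nor $\avg{S^{2k}}$.  We call the
remaining values of $r$ \textit{active}.  For active $r$, the
coefficient $K_k(r)$ is positive if $r\le k$ and zero otherwise.

The key fact is that
\begin{equation}
\label{eq:ratio}
K_{2k}(r)/K_k(r)\ \ \text{is nondecreasing in active }r\le k\;.
\end{equation}
To prove it, let $r<r'$ be consecutive active values.  We can factor
\begin{equation}
\label{eq:factor}
N_r=(1+P)\,Q\;,\qquad N_{r'}=PQ\;.
\end{equation}
For $D=0$ we have $r'=r+2$, and the factors are
\begin{equation}
P=\sinh^2\!s\;,\quad Q=\cosh^{n-r-2}\!s\,\sinh^r\!s\;.
\end{equation}
For $D\ge1$ we have $r'=r+1$, and they are
\begin{equation}
P=e^s\sinh s\;,\quad Q=e^{(D-1)s}\cosh^{n-r-1}\!s\,\sinh^r\!s\;.
\end{equation}
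In both cases $P$ has nonnegative Taylor coefficients and $Q$ has the
form~\eqref{eq:class}.  This is the only place where the condition on
$D$ is needed.

Let a subscript on $P$, $Q$, or $PQ$ denote a Taylor coefficient.
Equation~\eqref{eq:hurwitz} gives $Q_{k-i}Q_{2k}\le Q_{2k-i}Q_k$ for
$0\le i\le k$, and hence
\begin{align}
(PQ)_{2k}\,Q_k&\ge\sum_{i=0}^kP_i\,Q_{2k-i}\,Q_k\nonumber\\
&\ge\sum_{i=0}^kP_i\,Q_{k-i}\,Q_{2k}=(PQ)_k\,Q_{2k}\;.
\end{align}
Adding $(PQ)_k(PQ)_{2k}$ to both sides and using Eq.~\eqref{eq:factor},
we get $K_{2k}(r')K_k(r)\ge K_k(r')K_{2k}(r)$, which is
Eq.~\eqref{eq:ratio}.

Passing to identical constituents changes $e_r$ by
\begin{equation}
\delta_r=\binom nr\mu^r-e_r\;.
\end{equation}
Maclaurin's inequalities~\cite{hlp} say that $[e_r/\binom nr]^{1/r}$ is
nonincreasing in $r$ when the $\mu_j$ are nonnegative.  Once $\delta_r$
is nonnegative, therefore, it stays nonnegative for all larger $r$.  Our
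choice of $\mu$ means that
\begin{equation}
\label{eq:match}
\sum_{r\ \rm active}K_k(r)\,\delta_r=0\;.
\end{equation}
If there are no active values, which happens only for $n=1$ and $D=0$,
there is nothing to prove.  Otherwise Eq.~\eqref{eq:match} shows that
some active $r\le k$ has $\delta_r\ge0$.  Let $r_0$ be the smallest, and
put $\rho=K_{2k}(r_0)/K_k(r_0)$.  The change in $\avg{S^{2k}}$ is
\begin{equation}
\sum_{r\ \rm active}\big[K_{2k}(r)-\rho K_k(r)\big]\,\delta_r\;.
\end{equation}
Both factors in the summand are nonpositive for $r<r_0$, and both are
nonnegative for $r\ge r_0$, so the change is nonnegative.  This
completes Case~1, and it proves Case~2 for qubits.

\subsection{Where identical constituents are not optimal}
\label{sec:window}

Suppose now that $0<D<1$, $n\ge2$, and $k$ is even.  The largest value
of $|S|$ is $n+D$.  The next largest is $n-D$, reached when all the
signs are negative, and the rest are at most $n-2+D$.  We normalize
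$S^k$ by defining $f=[S/(n+D)]^k\in[0,1]$, and we put
\begin{equation}
\zeta=\Big(\frac{n-D}{n+D}\Big)^k\;,\qquad
\eta=\Big(\frac{n-2+D}{n+D}\Big)^k\;.
\end{equation}
As $k\to\infty$, both $\zeta$ and $\eta/\zeta$ tend to zero.

A probe with $n-1$ constituents in $\ket{\lmax}$ and the last in an
equal superposition has
\begin{equation}
\label{eq:frozen}
\Var f=(1-\eta)^2/4\ge1/4-\eta/2\;.
\end{equation}
Compare the state~\eqref{eq:state}, with $q=1-p$.  If $q\le1/8n$, then
$\Var f\le\avg{(1-f)^2}\le nq\le1/8$.  If $q>1/8n$, then
\begin{align}
\Var f&=\avg f(1-\avg f)-\avg{f(1-f)}\nonumber\\
&\le1/4-(8n)^{-n}\zeta(1-\zeta)\;.
\end{align}
For large $k$ both bounds lie below Eq.~\eqref{eq:frozen}, so
Eq.~\eqref{eq:main} fails.  Only the extreme eigenstates were used, and
the failure therefore occurs in every dimension.  For $n\ge2$ qubits we
have obtained a dichotomy: identical constituents are optimal for all
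$k$ if and only if $D=0$ or $D\ge1$.

\section{Constituents of arbitrary dimension}
\label{sec:qudits}

We now prove Case~2 by showing that intermediate eigenvalues of $h$ are
of no use when $D\ge1$.  Take an optimum of the relaxed problem that
satisfies Eq.~\eqref{eq:canonical}, and let $c=\avg{S^k}$.  For a fixed
constituent $j$, define
\begin{equation}
y=x+\sum_{i\ne j}x_i\;,\qquad G(x)=\avg{(y^k-c)^2}\;.
\end{equation}
Mixing a small weight $\varepsilon$ at the point $x\in I$ into the
distribution of $x_j$ changes the variance by
$\varepsilon[G(x)-\avg{G(x_j)}]+\cO(\varepsilon^2)$.  At an optimum,
therefore, $x_j$ is concentrated on the points where $G$ attains its
maximum over $I$.

For $x$ in the interior of $I$, the generating function of $y$ has the
form~\eqref{eq:class} with
\begin{equation}
d=x+\sum_{i\ne j}d_i>n\lbar-1=D-1\ge0\;.
\end{equation}
In particular, all the moments $M_l=\avg{y^l}$ are positive.  Since
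$dM_l/dx=lM_{l-1}$, we have
\begin{equation}
\label{eq:Gprime}
G'(x)=2kM_{k-1}\Big(\frac{M_{2k-1}}{M_{k-1}}-c\Big)\;.
\end{equation}
The ratio in parentheses is nondecreasing in $x$ provided that
\begin{equation}
\label{eq:need}
\frac{M_{2k-1}}{M_{2k-2}}\le\frac{2k-1}{k-1}\,\frac{M_{k-1}}{M_{k-2}}\;.
\end{equation}
We verify this separately for the two parities.

\begin{enumerate}
\item $k$ even.  In terms of $a_l=M_l/l!$, Eq.~\eqref{eq:need} reads
$a_{k-2}a_{2k-1}\le a_{2k-2}a_{k-1}$.  This is an instance of
Eq.~\eqref{eq:hurwitz}.

\item $k$ odd, $k\ge3$.  We apply the Cauchy-Schwarz inequality, then
Eq.~\eqref{eq:newton}, and then the Cauchy-Schwarz inequality again:
\begin{align}
\Big(\frac{M_{2k-1}}{M_{2k-2}}\Big)^2&\le\frac{M_{2k}}{M_{2k-2}}
\le\frac{2k-1}{k-2}\,\frac{M_{k-1}}{M_{k-3}}\nonumber\\
&\le\frac{2k-1}{k-2}\Big(\frac{M_{k-1}}{M_{k-2}}\Big)^2\;.
\end{align}
Equation~\eqref{eq:need} follows, because $(k-1)^2\le(2k-1)(k-2)$ for
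$k\ge3$.
\end{enumerate}

By Eq.~\eqref{eq:Gprime}, $G'$ can change sign in $I$ only from negative
to positive.  Since $G$ is a nonconstant polynomial, it has no maximum
in the interior of $I$.  Every $x_j$ is thus confined to $\lmax$ and
$\lmin$.  The constituents are effectively qubits, and
Sec.~\ref{sec:qubits} completes the proof of Case~2.

\section{Attainable precision with bounded entanglement depth}
\label{sec:depth}

A pure state is $m$-producible if it is a product of states of blocks,
each containing at most $m$ constituents.  Write $n=Nm+m'$ with
$0\le m'<m$.  We show in this section that, for any $h$ and for
$n\ge32km$, the maximum of $(\Delta H)^2$ over $m$-producible states is
\begin{equation}
\label{eq:depth}
\max_{\mu,\mu'}\,
\Var\bigg[\Big(D+m\sum_{j=1}^N\epsilon_j+m'\epsilon'\Big)^k\bigg]\;.
\end{equation}
Here the signs are independent, the $\epsilon_j$ have mean $\mu$, and
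$\epsilon'$ has mean $\mu'$.  This value is attained by $N$ copies of
the block state
\begin{equation}
\sqrt p\,\ket{\lmax}^{\otimes m}+\sqrt{1-p}\,\ket{\lmin}^{\otimes m}\;,
\quad p=\frac{1+\mu}2\;,
\end{equation}
together with one such block of size $m'$ and parameter $\mu'$.  If $m$
divides $n$, Eq.~\eqref{eq:depth} equals $m^{2k}V_{n/m,k}(D/m)$.
Setting $m=1$ gives Case~3.

A block of size $m_i$ contributes to $S$ an independent variable with
values in the interval $m_iI$, of length $2m_i$.  We write
$\|S\|_l=\avg{|S|^l}^{1/l}$.  In App.~\ref{app:small} we show that, for
$n\ge32km$, a probe cannot exceed the value~\eqref{eq:depth} unless
\begin{equation}
\label{eq:large}
\|S\|_k\ge4m(2k-1)\;.
\end{equation}
We therefore assume Eq.~\eqref{eq:large} and transform the probe, one or
two blocks at a time, into the form~\eqref{eq:depth}.

\subsection{Spreading raises the variance}

Call $\tilde U$ a \textit{spread} of $U$ if
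$\avg{\chi(U)}\le\langle\chi(\tilde U)\rangle$ for every convex function
$\chi$.  Let $S=T+U$ and $\tilde S=T+\tilde U$, where $T$ is independent
of $U$ and $\tilde U$.  Suppose that $\tilde U$ is a spread of $U$, and
that both lie in an interval of length at most $4m$.  By convexity,
$R\equiv\|\tilde S\|_k\ge\|S\|_k$, so the replacement preserves
Eq.~\eqref{eq:large}.  We claim that it does not lower the variance.

With $c=(\avg{S^k}+\langle\tilde S^k\rangle)/2$, we have the identity
\begin{equation}
\label{eq:diff}
\Var(\tilde S^k)-\Var(S^k)
=\langle\Gamma(\tilde U)\rangle-\avg{\Gamma(U)}\;,
\end{equation}
where $\Gamma(\xi)=\avg{y^{2k}-2cy^k}$ and $y=T+\xi$.  It suffices to
show that $\Gamma$ is convex on the interval.  Since
$\avg{|y|^{2k-2}}\ge\avg{|y|^{k-2}}\avg{|y|^k}$ and $|c|\le R^k$,
\begin{align}
\frac{\Gamma''}{2k}&=(2k-1)\avg{y^{2k-2}}-(k-1)\,c\avg{y^{k-2}}\nonumber\\
&\ge\avg{|y|^{k-2}}\Big[(2k-1)\avg{|y|^k}-(k-1)R^k\Big]\;.
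\end{align}
Now $|y-\tilde S|\le4m$, so $\|y\|_k\ge R-4m$.  Together with
$R\ge4m(2k-1)$, this gives
\begin{equation}
\avg{|y|^k}\ge R^k\Big(1-\frac1{2k-1}\Big)^k\ge\frac{k-1}{2k-1}\,R^k\;,
\end{equation}
the last step being Bernoulli's inequality.  Thus $\Gamma''\ge0$, and
the claim follows.

\subsection{Optimal blocks}

We use three kinds of spread, each involving at most two blocks.

\begin{enumerate}
\item Move the distribution of a block to the two ends of its interval,
keeping its mean.  This is a spread because a convex function lies below
its chords.  We do it for every block.  If two blocks have total size at
most $m$, we can also regard them as a single block and do it again.

\item Suppose two blocks have sizes $a,b<m$ with $g\equiv a+b-m>0$.  Up
to a shift and a factor of~2, their contribution to $S$ is $aB+bB'$,
where $B,B'\in\{0,1\}$ are independent with means $p,p'$.  Choose
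$\theta\in(0,1)$ so that $a=\theta m+(1-\theta)g$.  Then
\begin{align}
aB+bB'={}&\theta\,(mB+gB')\nonumber\\
&+(1-\theta)(mB'+gB)\;.
\end{align}
For convex $\chi$, let $\Phi(u,v)=\avg{\chi(mC+gC')}$, where
$C,C'\in\{0,1\}$ are independent with means $u,v$.  The function $\Phi$
is affine in each argument, and the coefficient of $uv$ is
$\chi(m+g)-\chi(m)-\chi(g)+\chi(0)\ge0$.  Hence $\Phi$ is concave along
lines of constant $u+v$, and
\begin{align}
\avg{\chi(aB+bB')}&\le\theta\,\Phi(p,p')+(1-\theta)\Phi(p',p)\nonumber\\
&\le\Phi(u,v)\;,
\end{align}
with $u=\theta p+(1-\theta)p'$ and $v=p+p'-u$.  Replacing the two blocks
by blocks of sizes $m$ and $g$, with probabilities $u$ and $v$, is
therefore a spread.  The shift depends only on the total size and is
unchanged.

\item For two blocks of size $m$, the function $\Phi$ with $g=m$ is
symmetric, and it is still concave along lines of constant $u+v$.  Moving
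their probabilities toward each other at fixed sum is thus a spread, as
in Hoeffding's theorem~\cite{hoeffding56}.
\end{enumerate}

While two or more blocks are smaller than $m$, one of the first two
operations reduces the number of such blocks.  We arrive at $N$ full
blocks and a remainder of size $m'$.  If the full blocks have unequal
probabilities, we choose one above and one below their average and move
the two together until one reaches the average.  After at most $N$ such
steps all are equal.  The variance has never decreased, which proves
Eq.~\eqref{eq:depth}.

\section{Separable measurements and the interaction
$H_\gamma=\gamma J_z^k$}
\label{sec:explicit}

The exact bounds can be reached without entangling measurements.  For a
product input $\ket\Psi$, test each constituent for its initial state.
With $\phi=\gamma t$, all the tests succeed with probability
\begin{equation}
{\cal P}=|\langle\Psi|e^{-i\phi H}|\Psi\rangle|^2
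=1-\phi^2(\Delta H)^2+\cO(\phi^4)\;.
\end{equation}
The Fisher information of this yes-or-no outcome,
${\cal P}'^2/[{\cal P}(1-{\cal P})]$, tends to $4(\Delta H)^2$ as
$\phi\to0$.  This standard readout determines only $|\phi|$.  More
generally, Zhou, Zou, and Jiang~\cite{zhou} proved that, for any family
of pure states and any operating point, the QCRB is saturated by local
measurements with one-way classical communication.  As usual, the QCRB
is approached in the limit of many trials.

For qubits with $H=J_z^k$ we have $\|h\|=1$ and $D=0$.  The optimal
sensitivity with separable inputs is therefore
\begin{equation}
\label{eq:Jz}
\delta\gamma=\frac{2^{k-1}}{t\sqrt{\nu\,V_{n,k}(0)}}
\end{equation}
for all $n$ and $k$ for which $H$ is not a constant.  Equivalently, any
state with $F_Q>4^{1-k}V_{n,k}(0)$ is entangled, and the threshold cannot
be lowered.

With $u=\mu^2$, the polynomials to be maximized in Eq.~\eqref{eq:V} are
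\begin{equation}
2n(n-1)(1-u)\,[1+(2n-3)u]
\end{equation}
for $k=2$, and
\begin{align}
n(1-u)\Big\{&15n^2-30n+16+3(n-1)(n-2)\,u\nonumber\\
&\times\big[4(3n-5)+(3n^2-15n+20)u\big]\Big\}
\end{align}
for $k=3$.  The first gives $V_{n,2}(0)=2n(n-1)^3/(2n-3)$ for $n\ge2$,
in agreement with Refs.~\cite{pezze16,imai}.  The maximum of the second
is the $k=3$ bound that was conjectural in Ref.~\cite{imai}.
Section~\ref{sec:depth} adds the corresponding tests of entanglement
depth.  For example, when $m$ divides $n$ and $n\ge64m$, every mixture
of $m$-producible states satisfies the tight inequality
\begin{equation}
F_Q\le\frac{m\,n\,(n-m)^3}{2(2n-3m)}\qquad(H=J_z^2)\;.
\end{equation}

Because Eq.~\eqref{eq:Jz} holds for all $n$ and $k$, we can take limits
in any way we like.  Two are worked out in App.~\ref{app:limits}.  At
fixed $k\ge2$,
\begin{align}
V_{n,k}(0)={}&k(1-1/k)^{k-1}n^{2k-1}\nonumber\\
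&\times\Big[1-\frac{k+1}{2n}+\cO(n^{-2})\Big]\;,
\label{eq:fixedk}
\end{align}
which supplies the first correction to Eq.~\eqref{eq:leading}.  If
instead $n\to\infty$ with $k/n\to\kappa\in(0,\infty)$, then
\begin{equation}
\label{eq:cross}
\frac{V_{n,k}(0)}{n^{2k}}\to\frac{\tau}{(1+\tau)^{1+1/\tau}}\;,
\qquad\tau=\tanh\kappa\;.
\end{equation}
For small $\kappa$ this is approximately $\kappa/e$, as
Eq.~\eqref{eq:leading} predicts.  For large $\kappa$ it saturates at
$1/4$.  In the same normalization, the limit for arbitrary entangled
states is $1/4$ for even $k$ and $1$ for odd $k$.  Once $k$ is
comparable to $n$, entanglement in the input thus improves the
sensitivity by only a constant factor.

\section{Conclusion}
\label{sec:concl}

The optimal product states of Ref.~\cite{boixo08} were found from the
leading term of an expansion.  We have shown that, with the angle
suitably adjusted, states of the same form are exactly optimal under
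broad conditions.  For $J_z^k$ on qubits there is no restriction on $n$
or $k$, which settles the conjecture of Ref.~\cite{imai}.  For an
arbitrary single-body operator, the form is exact for all $n\ge32k$, and
for all $k$ if $D\ge1$.  It can fail when $0<D<1$, so the symmetry of
the optimum is not a consequence of the symmetry of the Hamiltonian
alone.  For probes of entanglement depth $m$, we obtained a nonlinear
counterpart of the bounds of Refs.~\cite{hyllus,toth}.

Some cases remain open.  We have not determined the optimum for
constituents of dimension three or more when both $D<1$ and $n<32k$.
This includes $J_z^k$ for spins larger than $\frac12$ when $k>n/32$.  We
have not identified the optimum for qubits with $0<D<1$ and even
$k>n/32$, and the depth bound for $m>1$ is proved only for $n\ge32km$.
We made no attempt to optimize the constant~32.  Finally, our results
concern noiseless evolution.  They remain upper bounds on the Fisher
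information under dephasing, which commutes with $H$, but the exact
optimum in that setting is a separate problem.

\appendix

\section{Stable polynomials and moment inequalities}
\label{app:hurwitz}

A real polynomial is stable if all its zeros have negative real part.
We use two classical facts about a stable polynomial $\sum_la_ls^l$ with
positive coefficients, setting $a_l=0$ for indices outside its range.

\begin{enumerate}
\item Every minor of the infinite Hurwitz matrix, whose entry in row
$r\ge0$ and column $c\ge0$ is $a_{2c-r}$, is
nonnegative~\cite{asner,kemperman}.  See Ref.~\cite{dyachenko} for the
extension to entire functions.

\item The polynomial $\sum_ja_{2j}u^j$ has only real zeros.  This is
part of the Hermite-Biehler theorem~\cite{gantmacher}.
\end{enumerate}

For even $k$ and $i<j$, take columns $c$ and $c+k/2$ with $2c\ge j$, and
rows $2c-j$ and $2c-i$.  The minor is $a_ja_{i+k}-a_{j+k}a_i$, so the
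first fact gives Eq.~\eqref{eq:hurwitz}.  The second fact and Newton's
inequalities~\cite{hlp} give
\begin{equation}
\label{eq:newtoncoef}
j\,a_{2j}^2\ge(j+1)\,a_{2j-2}\,a_{2j+2}\;,\qquad j\ge1\;.
\end{equation}

To transfer these inequalities to a nonzero function~\eqref{eq:class},
replace $e^{ds}$ by $(1+ds/L)^L$, and replace each factor
$\alpha\cosh ws+\beta\sinh ws$ by
\begin{equation}
\frac{\alpha+\beta}2\Big(1+\frac{ws}L\Big)^L
+\frac{\alpha-\beta}2\Big(1-\frac{ws}L\Big)^L\;.
\end{equation}
This polynomial has nonnegative coefficients.  It has no zero with
${\rm Re}\,s>0$, since there $|1+ws/L|>|1-ws/L|$ for $w>0$, while
$|\alpha-\beta|\le\alpha+\beta$.  After the shift $s\to s+1/L$, the
product is stable and has positive coefficients.  As $L\to\infty$ it
converges locally uniformly to the function~\eqref{eq:class}, so the
coefficients converge, and Eqs.~\eqref{eq:hurwitz}
and~\eqref{eq:newtoncoef} pass to the limit.

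Finally, if $a_l=M_l/l!$ with positive even moments, then
\begin{equation}
(j+1)\frac{a_{2j+2}}{a_{2j}}=\frac{M_{2j+2}}{2(2j+1)M_{2j}}\;.
\end{equation}
Equation~\eqref{eq:newtoncoef} says that the left side is nonincreasing
in $j$, which is Eq.~\eqref{eq:newton}.

\section{Probes with small $k$th moment}
\label{app:small}

Suppose that $n\ge32km$ and $\|S\|_k<4m(2k-1)$.  We show that the
variance is then less than Eq.~\eqref{eq:depth}.  The block sizes obey
\begin{equation}
\sum_im_i^2\le W\equiv Nm^2+m'^2\le nm\;,
\end{equation}
since the size changes used in Sec.~\ref{sec:depth} only increase the
sum of squares.

The Efron-Stein inequality~\cite{efron} bounds the variance of a
function of independent variables by the sum of the mean conditional
variances obtained by varying one variable at a time.  When block $i$
alone is varied, $S^k$ stays in an interval of length at most
$2m_ik(|S|+2m)^{k-1}$.  Hence
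\begin{equation}
\label{eq:ES}
\Var(S^k)\le k^2W\big(\|S\|_{2k-2}+2m\big)^{2k-2}\;.
\end{equation}
Let $Z=S-\avg S$.  Hoeffding's lemma~\cite{hoeffding63} gives
$\avg{e^{\pm sZ}}\le e^{s^2nm/2}$.  For even $l\ge2$ and $s>0$ we have
$Z^l\le(l/es)^l(e^{sZ}+e^{-sZ})$.  Choosing $s^2=l/nm$ yields
\begin{equation}
\avg{Z^l}\le2(lnm/e)^{l/2}\le(lnm)^{l/2}\;.
\end{equation}
Since $|\avg S|\le\|S\|_k$ and $km\le n/32$,
\begin{align}
\|S\|_{2k-2}+2m&<8km-2m+\sqrt{2knm}\nonumber\\
&\le n/2-2m\;.
\end{align}
Thus
\begin{equation}
\label{eq:upper}
\Var(S^k)<k^2W(n/2-2m)^{2k-2}\;.
\end{equation}

For comparison, take the probe in Eq.~\eqref{eq:depth} with
$\mu=\mu'=\sqrt{1-1/k}$.  The expansion~\eqref{eq:expansion} applies
with $w_i=m_i$, and we keep only the sets $A=\{i\}$.  With
$T_i=S-m_i\epsilon_i$,
\begin{align}
b_{\{i\}}&=\tfrac12\avg{(T_i+m_i)^k-(T_i-m_i)^k}\nonumber\\
&\ge km_i\avg{T_i^{k-1}}\ge km_i\avg{T_i}^{k-1}\;.
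\end{align}
Both inequalities hold because powers of $T_i$ are polynomials in the
signs with nonnegative coefficients, and $\avg{\epsilon^l}\ge\mu^l\ge0$
for every $l$.  Since $\avg{T_i}\ge\mu(n-m)$, this probe has
\begin{align}
\Var(S^k)&\ge k^2W\,\frac{(1-1/k)^{k-1}}k\,(n-m)^{2k-2}\nonumber\\
&\ge k^2W\,[(n-m)/2]^{2k-2}\;.
\end{align}
In the last step we used $1-1/k\ge1/2$ and $k\le2^{k-1}$.  This lower
bound exceeds the right side of Eq.~\eqref{eq:upper}, as required.

\section{Large-$n$ forms of the bound}
\label{app:limits}

Take $D=0$ and identical constituents, with $\mu\ge0$ and $v=1-\mu^2$.
At fixed $k$, only sets of one or two constituents contribute to the
first two orders of Eq.~\eqref{eq:expansion}.  For $\mu>0$ their
coefficients are
\begin{align}
b_{\{i\}}&=k(n\mu)^{k-1}\Big[1-\frac{k-1}n\nonumber\\
&\qquad+\frac{(k-1)(k-2)v}{2n\mu^2}+\cO(n^{-2})\Big]\;,\\
b_{\{i,j\}}&=k(k-1)(n\mu)^{k-2}\big[1+\cO(n^{-1})\big]\;.
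\end{align}
Therefore
\begin{align}
\frac{\Var(S^k)}{k^2n^{2k-1}}={}&\mu^{2k-2}v\Big[1-\frac{2(k-1)}n
\nonumber\\
&+\frac{(k-1)(3k-5)v}{2n\mu^2}\Big]+\cO(n^{-2})\;.
\end{align}
The left side is a polynomial in $\mu$ and $1/n$, so the remainder is
uniform in $\mu$.  The leading term has a unique, nondegenerate maximum
on $[0,1]$, at $v=1/k$.  Evaluating the correction there gives
Eq.~\eqref{eq:fixedk}.

Now let $k/n\to\kappa$.  The number $Y$ of negative signs is binomial
with parameter $q=(1-\mu)/2\le1/2$, and $S/n=1-2Y/n$.  Along a sequence
with $nq\to\infty$ the variance of $(S/n)^k$ tends to zero, because
\begin{equation}
(S/n)^{2k}\le e^{-4kY/n}+e^{-4k(n-Y)/n}
\end{equation}
and both terms have vanishing mean.  Along a sequence with
$nq\to\ell<\infty$, $Y$ converges to a Poisson variable of mean $\ell$,
and the bounded variable $(S/n)^k$ converges in distribution to $z^Y$,
with $z=e^{-2\kappa}$.  Its variance then tends to
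\begin{equation}
e^{-\ell(1-z^2)}-e^{-2\ell(1-z)}\;.
\end{equation}
Every sequence of values of $q$ has a subsequence of one of these two
types, so $V_{n,k}(0)/n^{2k}$ converges to the maximum of this
expression over $\ell\ge0$.  The maximum is
$(1-\sigma)\sigma^{\sigma/(1-\sigma)}$, where
$\sigma=(1+z)/2=1/(1+\tanh\kappa)$.  This is Eq.~\eqref{eq:cross}.

\end{document}
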